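\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lessapprox}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dimUM}{\dim_{\mathrm{UM}}}
\newcommand{\dimDH}{\dim_{\mathrm{DH}}}

\title{Sharp thresholds for distance sets of discrete fractals in $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how large a set $A\subseteq\Z^d$, $d\ge3$, can be when its squared distances have upper mass dimension at most $\theta$. Palsson and Wang conjectured that the discrete Hausdorff dimension of $A$ is at most $d\theta$, even if only the pinned distance sets are assumed to be small. We disprove the pinned conjecture for every $d\ge3$, and show that the pinned threshold equals $d-2+2\theta$ when $\theta\ge1/2$. For the full distance set, we prove that the threshold equals $(d+1)\theta-1$ when $\theta_d\le\theta<1$, where $\theta_d$ is explicit and tends to $3/4$. This is strictly smaller than the bound $d\theta$ supplied by the solution of the Erd\H{o}s distinct distances problem. The examples are built from finite models placed in annuli. The upper bound combines the circle method with a stopping argument for congruence classes.
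\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Distance sets are a basic test of how the size of a set constrains its geometry. Erd\H{o}s~\cite{Erdos} asked how few distances can be determined by $n$ points of $\R^d$. A cubical grid determines $O(n^{2/d})$ of them. Falconer~\cite{Falconer} posed the corresponding question for Hausdorff dimension, and his examples are also made from grids.

The exponent $2/d$ is now known to be correct. Solymosi and Vu~\cite{SV} came close to it in high dimensions, Guth and Katz~\cite{GK} reached it in the plane, and Tidor, Yu, and Zakharov~\cite{TYZ} reached it in $\R^3$. A recent preprint of OpenAI~\cite{OpenAI} proves that, for every $d\ge3$,
\begin{equation}\label{erdos}
\text{any $n\ge2$ points of $\R^d$ determine at least $c_dn^{2/d}$ distances.}
\end{equation}
For infinite sets of lattice points, Magyar~\cite{Magyar} showed that a subset of $\Z^d$, $d\ge5$, of positive upper density realizes all large multiples of a fixed square as squared distances.

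In this paper we study two problems of Palsson and Wang~\cite{PW} on sparse infinite subsets of $\Z^d$. For $A\subseteq\Z^d$ and $x\in\Z^d$, put
\[
\Delta(A)=\{|y-y'|^2:y,y'\in A\},\qquad \Delta(A,x)=\{|y-x|^2:y\in A\}.
\]
Size is measured by the discrete dimensions of Barlow and Taylor~\cite{BT}. The \emph{upper mass dimension} records the growth of point counts:
\[
\dimUM A=\limsup_{R\to\infty}\frac{\log\#(A\cap[-R,R]^d)}{\log R}.
\]
The second dimension also depends on how the points are spread. Let $V_k=\Z^d\cap[-2^{k-1},2^{k-1})^d$ and $S_k=V_k\setminus V_{k-1}$. Let $\nu_s(A,S_k)$ be the minimum of $\sum_i(\ell_i/2^k)^s$ over all covers of $A\cap S_k$ by lattice cubes $x_i+\{0,\ldots,\ell_i-1\}^d$. The \emph{discrete Hausdorff dimension} is
\[
\dimDH A=\inf\Big\{s>0:\sum_{k\ge1}\nu_s(A,S_k)<\infty\Big\}.
\]
Covering by single points gives $\dimDH A\le\dimUM A$.

The two problems ask for the thresholds
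\begin{align*}
U_d(\theta)&=\sup\{\dimDH A:\dimUM\Delta(A)\le\theta\},\\
P_d(\theta)&=\sup\{\dimDH A:\dimUM\Delta(A,x)\le\theta\text{ for every }x\in A\},
\end{align*}
where $0<\theta<1$. Clearly $U_d(\theta)\le P_d(\theta)$. For $d\ge2$, Palsson and Wang conjectured that $\dimUM\Delta(A)\ge\frac1d\dimDH A$, and that the same bound holds for $\Delta(A,x)$ with some pin $x\in A$. Both thresholds would then be at most $d\theta$. They proved both conjectures for $d=2$ and the unpinned one for $d=3$. They also observed that the unpinned conjecture follows from that of Erd\H{o}s, so \eqref{erdos} now gives $U_d(\theta)\le d\theta$ in all dimensions. For the pinned problem they proved
\begin{equation}\label{PWbound}
P_d(\theta)\le\min\{2(d-1)\theta,\ d-2+2\theta\}.
\end{equation}

Our main results show that, for $d\ge3$, neither threshold is given by $d\theta$. We write $t_+=\max\{t,0\}$ and
\[
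\theta_d=1-\frac{(d-2)^2}{4(d^2-d-1)}.
\]
Thus $\theta_3=19/20$, $\theta_4=10/11$, and $\theta_d\to3/4$ as $d\to\infty$.

\begin{theorem}\label{main pinned}
Let $d\ge3$. Then
\begin{align*}
P_d(\theta)&=d-2+2\theta &&\text{for }1/2\le\theta<1,\\
P_d(\theta)&\ge2(d-2)\theta+(4\theta-1)_+ &&\text{for }0<\theta\le1/2.
\end{align*}
In particular, the pinned conjecture is false for every $d\ge3$. One has $P_d(\theta)>d\theta$ for all $\theta\in(0,1)$ if $d\ge5$, and for all $\theta\in(1/d,1)$ if $d=3,4$.
\end{theorem}

\begin{theorem}\label{main unpinned}
Let $d\ge3$. Then
\begin{align*}
U_d(\theta)&=(d+1)\theta-1 &&\text{for }\theta_d\le\theta<1,\\
U_d(\theta)&\ge(d-1)\theta+(2\theta-1)_+ &&\text{for }0<\theta<1.
\end{align*}
Moreover, if $\theta_d\le\theta<1$ and $\dimUM\Delta(A)\le\theta$, then $\dimUM A\le(d+1)\theta-1$.
\end{theorem}

Consequently, a set of discrete Hausdorff or upper mass dimension $\alpha>(d+1)\theta_d-1$ satisfies the optimal estimate
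\[
\dimUM\Delta(A)\ge\frac{\alpha+1}{d+1},
\]
which is stronger than the conjectured bound $\alpha/d$ whenever $\alpha<d$. We do not determine $U_d(\theta)$ for $\theta<\theta_d$, or $P_d(\theta)$ for $\theta<1/2$.

\begin{example}
For $d=3$ and $\theta=19/20$, the theorems give
\[
U_3(\theta)=2.8\ <\ 3\theta=2.85\ <\ P_3(\theta)=2.9.
\]
For $d=10$ and $\theta=9/10$, the three values are $8.9$, $9$, and $9.8$.
\end{example}

The failure of the pinned conjecture has a simple cause. A shell of radius $R$ and thickness one contains about $R^{d-1}$ lattice points, and their squared distances to any fixed point lie in an interval of length $O(R)$. All our examples are obtained by intersecting a lattice $Q\Z^d$ with a family of thin shells.

The main work is the upper bound in Theorem~\ref{main unpinned}. Its source is a mismatch of scales. Squared distances within $Q\Z^d$ are multiples of $Q^2$, whereas squared distances to a fixed point outside this lattice are in general confined only to one class modulo $Q$. An infinite set contains many fixed points, so it cannot imitate the grid at all large scales without loss. To make this quantitative, we estimate the number of equal distances by the circle method. A suitable fixed pin gives a saving on the arcs with any one denominator. A stopping argument then shows that each pair of points is sensitive to very few moduli, which allows us to sum over denominators without losing the saving.

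Several ingredients are known. The use of the circle method for distances in $\Z^d$, together with passage to congruence classes of increased density, goes back to Magyar~\cite{Magyar}. Our estimates for a single denominator are modelled on the finite field arguments of Iosevich and Rudnev~\cite{IR} and, for points on spheres, of Hart, Iosevich, Koh, and Rudnev~\cite{HIKR}. The use of the divisor bound on major arcs follows Bourgain~\cite{Bourgain}. We use \eqref{erdos} only for sets contained in finitely many hyperplanes, and only when $d\ge7$ and $\theta<d/(d+1)$.

Section~\ref{prelim} collects the elementary facts that we need. Section~\ref{models} constructs the finite models and proves Theorem~\ref{main pinned}. Section~\ref{cells} establishes two counting estimates, and Section~\ref{circle} applies them to prove Theorem~\ref{main unpinned}. Section~\ref{comparison} compares the resulting thresholds.

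In what follows $d\ge3$, $e(t)=e^{2\pi it}$, and $\|\cdot\|$ is the distance to the nearest integer or integer vector. We write $(a,b)$ for a greatest common divisor, and $(m,g^\infty)$ for the largest divisor of $m$ all of whose prime factors divide $g$.

\section{Preliminaries on discrete dimensions and congruences}\label{prelim}

We begin with a form of the standard energy method for lower bounds on dimension. For a finite set $Y\subset\Z^d$, let
\[
\Pi_Y(r)=\#\{(y,y')\in Y^2:|y-y'|_\infty<r\}.
\]

\begin{lemma}\label{energy}
Let $\alpha>0$. Suppose that, for infinitely many powers of two $R$, the set $A$ contains a set $Y\subset[R,2R)^d$ with
\begin{equation}\label{spread}
\#Y\gtrsim R^\alpha,\qquad \Pi_Y(r)\lesssim r^\alpha\log^2(2R/r)\,\#Y\quad(r=1,2,4,\ldots,R),
\end{equation}
with constants independent of $R$. Then $\dimDH A\ge\alpha$.
\end{lemma}

\begin{proof}
Fix $0<s<\alpha$. Summing \eqref{spread} over $r$ gives
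\[
I:=\sum_{y,y'\in Y}(1+|y-y'|_\infty)^{-s}\lesssim_s R^{\alpha-s}\#Y.
\]
Cover $Y$ by lattice cubes of sides $\ell_i$, assign each point to one cube containing it, and let $n_i$ be the number of points assigned to the $i$th cube. Then $\sum_in_i^2\ell_i^{-s}\le I$. By the Cauchy--Schwarz inequality, $\sum_i\ell_i^s\ge(\#Y)^2/I\gtrsim_sR^s$. Since $Y\subset S_k$ with $2^k=4R$, we have $\nu_s(A,S_k)\gtrsim_s1$ for infinitely many $k$.
\end{proof}

A set is in \emph{general position} if each of its subsets with at most $d+1$ points is affinely independent.

\begin{lemma}\label{gcd}
Let $X\subset\Z^d$ be a finite set in general position. There is $C_X>0$ such that
\[
\prod_{x\in X}\big(|y-x|^2,q\big)\le C_Xq^d\qquad(y\in\Z^d,\ q\ge1).
\]
\end{lemma}

\begin{proof}
Take distinct $x_0,\ldots,x_d\in X$, and translate so that $x_0=0$. Let $B$ be the invertible matrix with rows $x_1,\ldots,x_d$, and let $b=(|x_i|^2)_{i=1}^d$. If $m$ divides all the numbers $|y-x_i|^2$, then $|y|^2\equiv0$ and $2By\equiv b\pmod m$. Hence $\operatorname{adj}(B)b\equiv2\det(B)y\pmod m$, so $m$ divides the positive integer $|\operatorname{adj}(B)b|^2$, which does not depend on $y$.

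Let $c$ be the product of these integers over all choices of $x_0,\ldots,x_d$. For each prime $p$, at most $d$ of the numbers $|y-x|^2$ have larger $p$-adic valuation than $c$. The product in the lemma therefore divides $q^dc^{\#X}$.
\end{proof}

We shall use two divisor estimates, both uniform for $1\le g\le R^{O(1)}$:
\begin{equation}\label{divisor}
\#\{u:u\mid g\}=R^{o(1)},\qquad \#\{u\le R:u=(u,g^\infty)\}=R^{o(1)}.
\end{equation}
For the second, note that the count is at most $R^\eta\prod_{p\mid g}(1-p^{-\eta})^{-1}\lesssim_\eta(Rg)^\eta$ for every $\eta>0$. Finally, we fix a nonnegative Schwartz function $\psi$ on $\R^d$ which is at least $1$ on the unit ball and whose Fourier transform is supported in the unit ball.

\section{Finite models and lower bounds for the thresholds}\label{models}

In this section $Q,L,H,T$ are powers of two, $R=QL\ge2$, and
\begin{equation}\label{parameters}
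H\le L\le T\le L^2,\qquad H=L\ \text{ or }\ T=L^2.
\end{equation}
For $c\in\Z/T\Z$, define the finite model
\[
Y_c=\big\{Qz:z\in\Z^d\cap[L,2L)^d,\ |z|^2\in c+[0,H)+T\Z\big\}\subset[R,2R)^d.
\]

\subsection{Point counts and distance counts}

\begin{lemma}\label{model spread}
Define $\alpha\in[0,d]$ by $R^\alpha=L^dH/T$. For some $c$, the set $Y_c$ satisfies \eqref{spread} with constants depending only on $d$.
\end{lemma}

\begin{proof}
Choose $c$ uniformly at random. Each point is selected with probability $H/T$, so $\mathbb E\,\#Y_c=R^\alpha$.

Let $0<|h|_\infty<L$, and let $g(h)$ be the greatest common divisor of the coordinates of $h$. An equation $z\cdot h=t$ has $O(L^{d-1}g(h)/|h|)$ solutions $z\in[L,2L)^d$. Indeed, if $|h_d|=|h|_\infty$, then $z_1,\ldots,z_{d-1}$ determine $z_d$ and satisfy a primitive linear congruence modulo $|h_d|/g(h)\le L$.

If $Qz$ and $Q(z+h)$ both lie in $Y_c$, then $2z\cdot h+|h|^2$ is within $H$ of $T\Z$. Since $z\cdot h$ is a multiple of $g(h)$ of size $O(L|h|)$, this leaves $O\big((1+L|h|/T)(1+H/g(h))\big)$ values for it. The number of possible $z$ is thus
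\[
O\Big(L^d(g(h)+H)\Big(\frac1T+\frac1{L|h|}\Big)\Big).
\]
As $d\ge3$, the sums of $g(h)$ and $g(h)/|h|$ over $0<|h|_\infty<t$ are $O(t^d)$ and $O(t^{d-1})$. With $t=r/Q\le L$, we obtain
\[
\mathbb E\,\Pi_{Y_c}(r)\lesssim R^\alpha\Big(1+\frac{Ht^d}T+\frac{Ht^{d-1}}L\Big).
\]
Each term in the bracket is at most $r^\alpha=R^\alpha(t/L)^\alpha$. This is clear for the first, and the second equals $R^\alpha(t/L)^d$. If $\alpha\le d-1$, the third is at most $R^\alpha(t/L)^{d-1}\le r^\alpha$, because $T\le L^2$. If $\alpha>d-1$, it is at most $t^{d-1}\le r^\alpha$.

It follows that $\Xi=\sum_r\Pi_{Y_c}(r)r^{-\alpha}\log^{-2}(2R/r)$, summed over $r=1,2,4,\ldots,R$, has mean at most $CR^\alpha$. Any $c$ with $\#Y_c-\Xi/(2C)\ge R^\alpha/2$ has the required properties.
\end{proof}

\begin{lemma}\label{model pins}
For every $c$ and every $x\in\Z^d$,
\[
\#\Delta(Y_c,x)\lesssim_d(1+|x|)\,\frac{L^2}T\min\{HL,\,QH+L\}.
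\]
\end{lemma}

\begin{proof}
We have $|Qz-x|^2=Q(Q|z|^2-2x\cdot z)+|x|^2$. The values of $|z|^2$ lie in $O(L^2/T)$ intervals of length $H$, and $|x\cdot z|\lesssim|x|L$. For each interval, we may count either the pairs $(|z|^2,x\cdot z)$ or the integers in the range of $Q|z|^2-2x\cdot z$.
\end{proof}

\subsection{Transfer to infinite sets}

Fix $0<\theta<1$, and write $\langle t\rangle$ for the largest power of two not exceeding $t$. Given a power of two $R$, consider the following choices, with $Q=R/L$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c}
 &\text{range}&L&H&T&\alpha\\ \hline
\text{(i)}&\theta\le1/2&\langle R^{2\theta}\rangle&\max\{1,L/Q\}&L^2&2(d-2)\theta+(4\theta-1)_+\\
\text{(ii)}&\theta\ge1/2&R&R&\langle R^{3-2\theta}\rangle&d-2+2\theta\\
\text{(iii)}&\text{all }\theta&\langle R^\theta\rangle&L&\min\{L^2,R\}&(d-1)\theta+(2\theta-1)_+
\end{array}
\]
In each case \eqref{parameters} holds, $L^dH/T\asymp R^\alpha$, and Lemma~\ref{model pins} gives
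\begin{equation}\label{few pinned}
\#\Delta(Y_c,x)\lesssim(1+|x|)R^{2\theta}.
\end{equation}

\begin{proposition}\label{examples}
In each of the three cases, there is $A\subset\Z^d$ with $\dimDH A\ge\alpha$ and $\dimUM\Delta(A,x)\le\theta$ for every $x\in\Z^d$. In case \textup{(iii)}, also $\dimUM\Delta(A)\le\theta$.
\end{proposition}

\begin{proof}
Let $R_j=2^{j!}$, let $Y^{(j)}$ be the model supplied by Lemma~\ref{model spread} for $R=R_j$, and put $A=\bigcup_jY^{(j)}$. The exponent in that lemma differs from $\alpha$ by $O(1/\log R_j)$, so \eqref{spread} holds with $\alpha$ itself. Lemma~\ref{energy} gives $\dimDH A\ge\alpha$.

Fix $x$. For large $j$, every element of $\Delta(Y^{(j)},x)$ is at least $R_j^2$. By \eqref{few pinned}, $\#(\Delta(A,x)\cap[0,N])\lesssim_xN^\theta$.

In case (iii), consider first the squared distances from $Y^{(j)}$ to the $O(R_{j-1}^d)$ earlier points. By \eqref{few pinned}, there are $O(R_{j-1}^{d+1}R_j^{2\theta})=R_j^{2\theta+o(1)}$ of them, and for large $j$ they are all at least $R_j^2$. Next, the nonzero elements of $\Delta(Y^{(j)})$ are multiples of $Q_j^2\asymp R_j^{2-2\theta}$ and do not exceed $dR_j^2$. At most $\min\{N,dR_j^2\}/Q_j^2\lesssim N^\theta$ of them lie in $[0,N]$. Only the $O(\log N)$ indices with $Q_j^2\le N$ contribute. Hence $\#(\Delta(A)\cap[0,N])\le N^{\theta+o(1)}$.
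\end{proof}

\begin{proof}[Proof of Theorem~\ref{main pinned}]
The lower bounds are cases (i) and (ii) of Proposition~\ref{examples}. The upper bound is part of \eqref{PWbound}, and we recall the argument. Fixing $d-2$ coordinates and applying the divisor bound to a sum of two squares shows that a sphere centered at $x$ contains at most $R^{d-2+o(1)}$ points of $\Z^d\cap[-R,R]^d$. Thus $\dimUM A\le d-2+2\dimUM\Delta(A,x)$. The last assertion follows by comparing the lower bounds with $d\theta$.
\end{proof}

\section{Counting estimates in arithmetic cells}\label{cells}

The following assumptions remain in force until the end of Section~\ref{summation}. Fix $\eps\in(0,1)$ and
\[
0<\kappa\le2(1-\theta_d)=\frac{(d-2)^2}{2(d^2-d-1)}.
\]
Fix a finite set $X\subset\Z^d$ in general position with $\#X>2(d+1)/\eps$. Let $R$ be large in terms of these data, and put $K=R^\kappa$. Let
\[
Y\subseteq\{y\in\Z^d:R/2\le|y|\le R\},\qquad \cD\subset\Z,
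\]
and assume that
\begin{equation}\label{hypothesis}
\#\cD\le R^2/K,\qquad \Delta(Y)\subseteq\cD,\qquad \Delta(Y,x)\subseteq\cD\quad(x\in X).
\end{equation}
We write $a\la b$ if $a\le CR^{C_d\eps}b$, where $C_d$ depends only on $d$, and $C$ depends only on $d,\kappa,\eps,X$. Put $n=\#Y$ and $\delta=n/R^d$. Our aim is the following finite estimate.

\begin{proposition}\label{finite}
Under these assumptions, $\delta\la K^{-(d+1)/2}$.
\end{proposition}

We may assume that $\delta\ge K^{-(d+1)/2}$. Set $\Lambda=K^{d/(d-2)}$. The restriction on $\kappa$ gives
\begin{equation}\label{range}
\Lambda\le R^{1/2},\qquad \Lambda^{2d-3}K\le R^{d-2},\qquad \Lambda\,\delta^{-2/(d-2)}\le K^{(2d+1)/(d-2)}=o(R).
\end{equation}
The letter $\rho$ always denotes an element of $\{1,2,4,\ldots\}$. A \emph{$(q,\rho)$-cell} is the intersection of a class modulo $q$ in $\Z^d$ with a half-open cube of the grid of side $R/\rho$.

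\subsection{Values of the norm on a cell}

The first lemma says that $|y|^2$ is well distributed on a set of the size of a cell, provided that $y$ has no large common factor with $q$.

\begin{lemma}\label{norm values}
Let $\lambda=q\rho\le\Lambda$, $Z=R/\lambda$, and $N=R^2/\lambda$. Let $y_0\in\Z^d$ satisfy $R/4\le|y_0|\le2R$, and suppose that the greatest common divisor $g$ of $q$ and the coordinates of $y_0$ is at most $R^\eps$. Then, for every finite $E\subset\Z$,
\[
\#\{z\in\Z^d:|z|_\infty\le Z,\ |y_0+qz|^2\in E\}\la Z^d\Big(\frac{\#E}N+\frac1K\Big).
\]
\end{lemma}

\begin{proof}
Write $|y_0+qz|^2=|y_0|^2+qp(z)$, where $p(z)=2y_0\cdot z+q|z|^2$. For $|z|_\infty\le Z$ we have $|p(z)|\le5dN$. Let $E'$ be the set of integers $c$ with $|c|\le5dN$ and $|y_0|^2+qc\in E$, and put
\[
\Theta(\xi)=\sum_{z\in\Z^d}e^{-\pi|z|^2/Z^2}e(\xi p(z)),\qquad f(\xi)=\sum_{c\in E'}e(-\xi c).
\]
The required count is $O\big(\int_0^1|\Theta f|\,d\xi\big)$.

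By Dirichlet's theorem, write $q\xi=b/r+\beta$ with $(b,r)=1$, $r\le Z$, and $|\beta|\le1/(rZ)$. Set $M(\xi)=r(1+Z^2|\beta|)\le2Z$ and $w=Z^{-2}-2i\beta$. Poisson summation and the bound $(2r)^{d/2}$ for complete Gauss sums modulo $r$ give
\[
|\Theta(\xi)|\lesssim(r|w|)^{-d/2}\sum_{v\in\Z^d}\exp\big(-\pi\operatorname{Re}(1/w)\,|v/r-2\xi y_0|^2\big).
\]
Since $r|w|\asymp M(\xi)/Z^2$ and $\operatorname{Re}(1/w)\asymp(rZ/M(\xi))^2$, there is $c_0>0$ such that
\begin{equation}\label{theta}
|\Theta(\xi)|\lesssim Z^dM(\xi)^{-d/2}\exp\Big(-c_0\Big(\frac{Z\|2r\xi y_0\|}{M(\xi)}\Big)^2\Big).
\end{equation}

Let $M_0=R^{-2\eps}Z/\lambda$. The set where $M(\xi)\le M$ has measure $O(M^2/Z^2)$. Hence the integral of $|\Theta|^2$ over $\{M(\xi)>M_0\}$ is $O(Z^{2d-2}M_0^{2-d})$. By Parseval's identity, this set contributes at most a constant times
\[
Z^d\Big(\frac{\#E}N\Big)^{1/2}\big(\lambda M_0^{2-d}\big)^{1/2}\la Z^d\Big(\frac{\#E}N\Big)^{1/2}K^{-1/2},
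\]
where we used the second inequality in \eqref{range}. This is acceptable.

Now let $M\le M_0$ be a power of two, and suppose that $M\le M(\xi)<2M$. By \eqref{theta}, we may discard those $\xi$ with $\|2r\xi y_0\|>R^\eps M/Z$. For the others, write $r\xi=b/q+\tau$, so that $|\tau|\le2M/(qZ^2)$. Then
\[
|2\tau y_0|\le8R^{-2\eps}/q,\qquad R^\eps M/Z\le R^{-\eps}/q.
\]
It follows that $\|2by_0/q\|<1/q$. Thus $2by_0/q\in\Z^d$ and $q\mid2bg$. In turn, $|2\tau y_0|=\|2r\xi y_0\|$, which gives $|\tau|\le2R^\eps M/N$. Taking $r'=2gr$, we see that $\xi$ belongs to
\[
\mathfrak N=\{\xi:\|r'\xi\|\le M'/N\text{ for some }1\le r'\le M'\},\qquad M'=4R^{2\eps}M.
\]
This set has measure at most $2M'^2/N$. The integral of $|\Theta|^2$ over the $\xi$ under consideration is therefore $\la Z^{2d}M^{2-d}/N$.

The Fourier coefficients of the indicator of $\{\|r'\xi\|\le M'/N\}$ are supported on $r'\Z$ and bounded by $2M'/N$. So \eqref{divisor} yields
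\[
\int_{\mathfrak N}|f|^2\le\frac{2M'}N\sum_{c,c'\in E'}\#\{r'\le M':r'\mid c-c'\}\la\frac{M^2\#E+M(\#E)^2}N.
\]
By the Cauchy--Schwarz inequality, the contribution of this value of $M$ is
\[
\la Z^d\Big(\frac{\#E}N\Big)^{1/2}\Big(\frac{M^{4-d}}N\Big)^{1/2}+Z^dM^{(3-d)/2}\frac{\#E}N.
\]
Here $M^{4-d}/N\le Z/N\le1/K$. Summing over the $O(\log R)$ values of $M$ completes the proof.
\end{proof}

\subsection{A stopping argument for congruence classes}

We next attach to each point an integer which contains the primes at which $Y$ is concentrated around that point. Put $\sigma=(d+2)/2$.

\begin{lemma}\label{stopping}
Let $q\rho\le\Lambda$ and $Z=R/(q\rho)$. There is a function $g_{q,\rho}\colon Y\to\Z\cap[1,R]$ with the following property. For $m$ coprime to $q$ with $qm\rho\le\Lambda$, let
\[
Y(q,\rho,m)=\{y\in Y:(m,g_{q,\rho}(y)^\infty)<R^\eps\}.
\]
Then, for every $(q,\rho)$-cell $\cC$ and every $b\in\Z^d$,
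\[
\#\{y\in Y(q,\rho,m)\cap\cC:y\equiv b\ (\mathrm{mod}\ m)\}\la m^{-\sigma}W(\cC),\qquad W(\cC):=\#(Y\cap\cC)+\delta Z^d.
\]
\end{lemma}

\begin{proof}
Fix $\cC$ and start with $F=Y\cap\cC$. Maximize $g^\sigma\#(F\cap B)$ over all integers $1\le g\le Z$ coprime to $q$ and all classes $B$ modulo $g$. If the maximum is at most $\delta Z^d$, set $g_{q,\rho}=1$ on $F$ and stop. Otherwise set $g_{q,\rho}=g$ on the piece $F\cap B$, remove this piece from $F$, and repeat.

A class modulo $g$ contains at most $(2Z/g)^d$ points of $\cC$. The modulus of a removed piece $F'$ therefore satisfies $g^{d-\sigma}<2^d/\delta$, that is, $g\lesssim\delta^{-2/(d-2)}$. Since $m\le\Lambda Z/R$, the last estimate in \eqref{range} gives $gm\le Z$.

Put $m'=m/(m,g^\infty)$. This integer is coprime to $gq$, and $gm'$ was an admissible modulus when $F'$ was chosen. By maximality, each class modulo $m'$ contains at most $m'^{-\sigma}\#F'$ points of $F'$. If $F'$ meets $Y(q,\rho,m)$, then $m'>mR^{-\eps}$. The set left at the end has at most $m^{-\sigma}\delta Z^d$ points in each class modulo $m$. Summing over the pieces proves the lemma.
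\end{proof}

\section{The unpinned threshold via the circle method}\label{circle}

For $F,G\subseteq Y$, define
\[
\Phi_{F,G}(\xi)=\sum_{y\in F}\sum_{y'\in G}e(\xi|y-y'|^2).
\]
Parseval's identity, the Cauchy--Schwarz inequality, and \eqref{hypothesis} give
\begin{equation}\label{lower}
\int_0^1|\Phi_{Y,Y}|^2\,d\xi\ge\frac{n^4}{\#\cD}\ge\frac{Kn^4}{R^2}.
\end{equation}
Let $I_1=\{\beta:R^2|\beta|\le1\}$, let $I_\rho=\{\beta:\rho/2<R^2|\beta|\le\rho\}$ for $\rho\ge2$, and put
\[
\|\Phi\|_{q,\rho}^2=\sum_{\substack{a\bmod q\\(a,q)=1}}\int_{I_\rho}|\Phi(a/q+\beta)|^2\,d\beta.
\]
By Dirichlet's theorem, the arcs $a/q+I_\rho$ with $q\rho\le2R$ cover $\R/\Z$.

\subsection{Estimates for one denominator}

\begin{lemma}\label{minor}
We have
$\displaystyle\sum_{\Lambda<q\rho\le2R}\|\Phi_{Y,Y}\|_{q,\rho}^2\lesssim n^2R^{2d-2}K^{-d}$.
\end{lemma}

\begin{proof}
Let $\xi=a/q+\beta$ with $\beta\in I_\rho$. Apply the Cauchy--Schwarz inequality in $y$, extend the sum to $\Z^d$ with the weight $\psi(y/R)$, and use Poisson summation. This gives
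\[
|\Phi_{Y,Y}(\xi)|^2\lesssim n^2R^d\,\big(\#\{h\in\Z:|h|\le2R,\ \|2\xi h\|\le1/R\}\big)^d.
\]
Here $|2\beta h|\le8/q$ and $1/R\le2/q$. For each $h$ counted, there is thus an integer $|j|\le10$ with $2ah\equiv j\pmod q$ and $|j/q+2\beta h|\le1/R$. Given $j$, the integer $h$ lies in at most two classes modulo $q$ and in an interval of length $O(R/\rho)$. So there are $O(R/(q\rho))$ values of $h$, and
\[
\|\Phi_{Y,Y}\|_{q,\rho}^2\lesssim n^2R^{2d-2}(q\rho)^{1-d}.
\]
The sum of $(q\rho)^{1-d}$ over $q\rho>\Lambda$ is $O(\Lambda^{2-d})=O(K^{-d})$.
\end{proof}

\begin{lemma}\label{regular}
Let $(q,m)=1$, $qm\rho\le\Lambda$, and $F,G\subseteq Y(q,\rho,m)$. Then
\[
\|\Phi_{F,G}\|_{qm,\rho}^2\la\frac{q\rho}{m}\,\frac{n^2}{R^2}\,\#F\,\#G.
\]
\end{lemma}

\begin{proof}
Write $\xi=a_1/q+a_2/m+\beta$ with $(a_2,m)=1$ and $\beta\in I_\rho$. Restrict $y,y'$ to $(q,\rho)$-cells $\cC,\cC'$, whose cubes have centers $c,c'$. Up to unimodular factors depending on one variable only, the summand of $\Phi_{F,G}(\xi)$ is
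\[
e(-2a_2\,y\cdot y'/m)\,e\big(-2\beta(y-c)\cdot(y'-c')\big).
\]
Since $|\beta|(R/\rho)^2\le1$, Taylor expansion writes the second factor as $\sum_j\gamma_ju_j(y)v_j(y')$ with $|u_j|,|v_j|\le1$ and $\sum_j|\gamma_j|\lesssim1$. The matrix $\big(e(-2a_2b\cdot b'/m)\big)$ on $(\Z/m\Z)^d$ has norm at most $(2m)^{d/2}$.

By Lemma~\ref{stopping}, the numbers of points of $F\cap\cC$ in the classes modulo $m$ have sum of squares $\la m^{-\sigma}W(\cC)\#(F\cap\cC)$, and similarly for $G\cap\cC'$. As $d/2-\sigma=-1$, the pair of cells contributes
\[
\la m^{-1}\big(W(\cC)\#(F\cap\cC)\big)^{1/2}\big(W(\cC')\#(G\cap\cC')\big)^{1/2}.
\]
Only $O((q\rho)^d)$ cells meet $Y$, and the sum of $W$ over them is $O(n)$. Hence $|\Phi_{F,G}(\xi)|\la m^{-1}n(\#F\,\#G)^{1/2}$. The arcs have total length at most $2qm\rho/R^2$, which gives the result.
\end{proof}

The next lemma is the only place where the pins in $X$ are used. They provide the factor $K^{-2}$.

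\begin{lemma}\label{pinned gain}
Let $\lambda=q\rho\le\Lambda$ and $F,G\subseteq Y$. Then
\[
\|\Phi_{F,G}\|_{q,\rho}^2\la R^{2d-2}\lambda^{2-d}K^{-2}\,\#F\,\#G.
\]
\end{lemma}

\begin{proof}
We first choose a pin. By Lemma~\ref{gcd} and the choice of $\#X$, for each $y$ the set
\[
X(y)=\{x\in X:(|y-x|^2,q)\le R^\eps\}
\]
contains more than half of $X$. Partition $F$ and $G$ into boundedly many parts according to $X(y)$. Any two parts have a pin in common, and it suffices to treat one pair of parts. Translating their common pin to the origin, we may assume that
\[
R/4\le|y|\le2R,\qquad |y|^2\in\cD,\qquad (|y|^2,q)\le R^\eps\qquad(y\in F\cup G).
\]

Let $Z=R/\lambda$ and $N=R^2/\lambda$. Partition $\Z\cap[0,4R^2]$ into $O(\lambda)$ progressions $s$, each lying in one class modulo $q$ and in an interval of length $R^2/\rho$. Put
\[
F_s=\{y\in F:|y|^2\in s\},\qquad \mu(s)=\frac{\#(\cD\cap s)}N+\frac1K,
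\]
and define $G_s$ likewise. By \eqref{hypothesis},
\begin{equation}\label{mu}
\sum_s\mu(s)\lesssim\lambda/K.
\end{equation}
For a $(q,\rho)$-cell $\cC$ meeting $F\cup G$, apply Lemma~\ref{norm values} with $y_0\in(F\cup G)\cap\cC$ and $E=\cD\cap s$. We obtain
\begin{equation}\label{cell bound}
\#(F_s\cap\cC)+\#(G_s\cap\cC)\la\mu(s)Z^d.
\end{equation}

We next estimate $\Phi_{F_s,G_{s'}}$ for fixed $s,s'$. Choose $t\in s$ and $t'\in s'$, and write $\widehat f(\eta)=\sum_{y'}f(y')e(-\eta\cdot y')$. For $\xi=a/q+\beta$ and $y'\in G_{s'}$, we have
\[
e(\xi|y'|^2)=e(\xi t')\,e\big(\beta(|y'|^2-t')\big),\qquad |\beta|\le\rho/R^2,\qquad\big||y'|^2-t'\big|\le R^2/\rho.
\]
Expanding the last factor in a Taylor series and using the Cauchy--Schwarz inequality in $y$, we get
\begin{equation}\label{after Taylor}
\|\Phi_{F_s,G_{s'}}\|_{q,\rho}^2\lesssim\#F_s\,\sup_f\sum_{y\in F_s}\sum_{(a,q)=1}\int_{I_\rho}|\widehat f(2ay/q+2\beta y)|^2\,d\beta,
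\end{equation}
where the supremum is over functions with $|f|\le\mathbf 1_{G_{s'}}$.

Write $f(y')=\psi(y'/(2R))f_1(y')$, with $|f_1|\le\mathbf 1_{G_{s'}}$. Fourier inversion for $\psi$ gives
\[
|\widehat f(\eta)|^2\lesssim R^d\int_{|v-\eta|\le1/R}|\widehat{f_1}(v)|^2\,dv.
\]
The expression under the supremum in \eqref{after Taylor} is therefore at most a constant times
\begin{equation}\label{polar}
R^d\sum_{b\in(\Z/q\Z)^d}\int_{|v|\le5\rho/R}|\widehat{f_1}(b/q+v)|^2\,\omega(b,v)\,dv,
\end{equation}
where
\[
\omega(b,v)=\sum_{y\in F_s}\ \sum_{\substack{(a,q)=1\\2ay\equiv b\ (\mathrm{mod}\ q)}}\big|\{\beta\in I_\rho:|2\beta y-v|\le1/R\}\big|.
\]

We claim that $\omega(b,v)\la R^{-2}\mu(s)Z^d$. Each summand is $O(R^{-2})$. If $\rho>8$ and the summand is nonzero, then $|2\beta y|\ge\rho/(4R)$, so $y/|y|$ is within $O(1/\rho)$ of $\pm v/|v|$. Also $|y|$ lies in an interval of length $O(R/\rho)$ determined by $s$. Thus $y$ lies in one of two balls of radius $O(R/\rho)$. For $\rho\le8$ this last statement is trivial.

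The congruence $2ay\equiv b$ implies $4a^2t\equiv|b|^2\pmod q$. This determines $a^2$ modulo $q/(4t,q)$, where $(4t,q)\le4R^\eps$ if $F_s$ is nonempty. A unit has $R^{o(1)}$ square roots to any modulus at most $R$, so there are $\la1$ choices of $a$. Each leaves at most $2^d$ classes for $y$ modulo $q$. Hence $y$ lies in $\la1$ cells, and \eqref{cell bound} proves the claim.

Majorizing the ball in \eqref{polar} by $\psi(Rv/(5\rho))$ and expanding the square, we also find
\begin{align*}
\sum_b\int_{|v|\le5\rho/R}|\widehat{f_1}(b/q+v)|^2\,dv
&\lesssim Z^{-d}\,\#\big\{(y',y'')\in G_{s'}^2:y'\equiv y''\ (\mathrm{mod}\ q),\ |y'-y''|\le R/\rho\big\}\\
&\la\mu(s')\,\#G_{s'},
\end{align*}
again by \eqref{cell bound}. Combining these estimates gives
\[
\|\Phi_{F_s,G_{s'}}\|_{q,\rho}^2\la R^{d-2}Z^d\,\big(\mu(s)\#F_s\big)\big(\mu(s')\#G_{s'}\big).
\]
Finally, take square roots and sum over $s,s'$. By the Cauchy--Schwarz inequality and \eqref{mu},
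\[
\|\Phi_{F,G}\|_{q,\rho}^2\la R^{d-2}Z^d(\lambda/K)^2\,\#F\,\#G,
\]
as required.
\end{proof}

\subsection{Summation over denominators}\label{summation}

Summing Lemma~\ref{pinned gain} over all $q\ge K$ would lose a factor $K$. We avoid this loss by factoring each denominator according to the pair of points.

\begin{proof}[Proof of Proposition~\ref{finite}]
Fix $\rho$. Given $q$ with $q\rho\le\Lambda$ and $(y,y')\in Y^2$, we construct divisors $q_0=1,q_1,\ldots$ of $q$ with $(q_i,q/q_i)=1$. Having chosen $q_i$, put
\[
u=\big(q/q_i,\ g_{q_i,\rho}(y)^\infty\big),\qquad u'=\big(q/q_i,\ g_{q_i,\rho}(y')^\infty\big).
\]
If $u\ge R^\eps$, set $q_{i+1}=q_iu$ and call this a \emph{left step}. If $u<R^\eps\le u'$, set $q_{i+1}=q_iu'$ and call this a \emph{right step}. Otherwise stop. There are at most $1/\eps$ steps. Let the \emph{record} $\pi$ consist of the integers $q_i$ and the types of the steps, and let $q_\pi$ be its last integer.

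Each test involves only one of the two points. Hence, for fixed $q$, the pairs with record $\pi$ form a product $F_{q,\pi}\times G_{q,\pi}$. When it is nonempty, the stopping rule gives
\begin{equation}\label{stopped}
F_{q,\pi},\,G_{q,\pi}\subseteq Y(q_\pi,\rho,q/q_\pi).
\end{equation}
By \eqref{divisor}, each $q$ has $R^{o(1)}$ possible records. Therefore
\begin{equation}\label{split}
\sum_{q\le\Lambda/\rho}\|\Phi_{Y,Y}\|_{q,\rho}^2\la\sum_\pi\ \sum_{\substack{q=q_\pi m\le\Lambda/\rho\\(m,q_\pi)=1}}\|\Phi_{F_{q,\pi},G_{q,\pi}}\|_{q,\rho}^2.
\end{equation}

Let $F_\pi$ be the set of $y\in Y$ such that $q_{i+1}/q_i$ divides a power of $g_{q_i,\rho}(y)$ at every left step of $\pi$. Define $G_\pi$ in the same way using the right steps. These sets do not depend on $q$, and $F_{q,\pi}\times G_{q,\pi}\subseteq F_\pi\times G_\pi$. A fixed pair $(y,y')$ belongs to $F_\pi\times G_\pi$ for only $R^{o(1)}$ records, since the second estimate in \eqref{divisor} leaves $R^{o(1)}$ choices at each step. Thus
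\begin{equation}\label{overlap}
\sum_\pi\#F_\pi\,\#G_\pi\la n^2.
\end{equation}

Let $0<K_0\le K$. If $q_\pi\rho\le K_0$, apply Lemma~\ref{regular}, which is permitted by \eqref{stopped}. Since $\sum_{m\le\Lambda}m^{-1}\la1$, the inner sum in \eqref{split} is
\[
\la K_0\,n^2R^{-2}\,\#F_\pi\,\#G_\pi.
\]
If $q_\pi\rho>K_0$, apply Lemma~\ref{pinned gain}. Since $\sum_{m\le\Lambda}m^{2-d}\la1$, the inner sum is
\[
\la R^{2d-2}K_0^{2-d}K^{-2}\,\#F_\pi\,\#G_\pi.
\]
Now use \eqref{overlap}, sum over the $O(\log R)$ values of $\rho$, and add Lemma~\ref{minor}. As $K^{-d}\le K_0^{2-d}K^{-2}$, comparison with \eqref{lower} yields
\[
K\le CR^{C_d\eps}\big(K_0+\delta^{-2}K_0^{2-d}K^{-2}\big),
\]
where $C\ge1$ and $C_d$ do not depend on $K_0$. Choosing $K_0=K/(2CR^{C_d\eps})$ gives $\delta^2\la K^{-d-1}$.
\end{proof}

\subsection{Transfer to infinite sets}

\begin{proof}[Proof of Theorem~\ref{main unpinned}]
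The lower bound is case (iii) of Proposition~\ref{examples}, and it equals $(d+1)\theta-1$ for $\theta\ge1/2$. Since $\dimDH A\le\dimUM A$, it remains to prove the last assertion. Let $\theta_d\le\theta<1$ and $\dimUM\Delta(A)\le\theta$.

Suppose first that $A$ has arbitrarily large finite subsets in general position. Fix $0<\kappa<2-2\theta$ and $\eps\in(0,1)$, and choose such a subset $X$ with $\#X>2(d+1)/\eps$. For all large $R$, the sets
\[
Y=\{y\in A:R/2\le|y|\le R\},\qquad \cD=\Delta(A)\cap[0,4R^2]
\]
satisfy \eqref{hypothesis}. Applying Proposition~\ref{finite} and summing over dyadic $R$, we obtain
\[
\dimUM A\le d-\frac{(d+1)\kappa}2+C_d\eps.
\]
Letting $\eps\to0$ and $\kappa\to2-2\theta$ gives $\dimUM A\le(d+1)\theta-1$.

Otherwise $A$ has a maximal finite subset in general position, and so $A$ lies in finitely many hyperplanes. Then $\dimUM A\le d-1$, which suffices if $\theta\ge d/(d+1)$. This covers $d\le6$. In the remaining cases, apply \eqref{erdos} in dimension $d-1$ to the part of $A\cap[-R,R]^d$ in each hyperplane. It gives $\dimUM A\le(d-1)\theta\le(d+1)\theta-1$, since $\theta\ge1/2$.
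\end{proof}

\section{Comparison with the conjectured thresholds}\label{comparison}

Table~\ref{table} combines Theorems~\ref{main pinned} and~\ref{main unpinned} with \eqref{erdos} and \eqref{PWbound}. In the range where both thresholds are known, they lie on opposite sides of the conjectured value:
\[
d\theta-U_d(\theta)=1-\theta,\qquad P_d(\theta)-d\theta=(d-2)(1-\theta).
\]

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c|c}
\hline
Threshold&Range&Lower bound&Upper bound\\ \hline
$P_d(\theta)$&$1/2\le\theta<1$&$d-2+2\theta$&$d-2+2\theta$\\
$P_d(\theta)$&$0<\theta<1/2$&$2(d-2)\theta+(4\theta-1)_+$&$2(d-1)\theta$\\ \hline
$U_d(\theta)$&$\theta_d\le\theta<1$&$(d+1)\theta-1$&$(d+1)\theta-1$\\
$U_d(\theta)$&$0<\theta<\theta_d$&$(d-1)\theta+(2\theta-1)_+$&$\min\{d\theta,(d+1)\theta_d-1\}$\\ \hline
\end{tabular}
\medskip
\caption{The pinned and unpinned thresholds for $d\ge3$.}
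\label{table}
\end{table}

\begin{remark}
The fixed pins cannot be omitted from Proposition~\ref{finite}. The points of $Q\Z^d$ with $R/2\le|y|\le R$ determine $O(R^2/K)$ distances, where $K=Q^2$, and they have density comparable to $K^{-d/2}$. The model in case (iii) keeps a proportion $1/Q=K^{-1/2}$ of such a grid when $\theta\ge1/2$. The proposition shows that, in its range, no choice of points can control the distances to a large fixed set of pins at a smaller cost in the exponent.
\end{remark}

\end{document}
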